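# Toric sheaf cohomology from free resolutions over the exterior algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud, Fløystad and Schreyer proved that the minimal free resolution of one explicit finite module over the exterior algebra displays the cohomology of the twists of a sheaf on projective space. We prove this for every projective toric variety. The module to be resolved is a finite-dimensional dg module cut out of the Koszul complex by zonotopes. We identify every term of its minimal free resolution, and we show that the resolution agrees with the toric Tate resolution, differential included, on a translate of the negative nef cone. We also extract a finite monad from the Tate resolution. Finally, we show that the toric Bernstein–Gel'fand–Gel'fand equivalence holds exactly when the variety is simplicial.

## 1. Introduction

### 1.1. Known results

Let $\mathcal F=\widetilde M$ be a coherent sheaf on projective space. Eisenbud, Fløystad and Schreyer form a finite module over the exterior algebra from the multiplication maps of $M$ in high degree. Their main theorem [EFS, Theorem 4.1] says that the generators of its minimal free resolution are the groups $H^j(\mathcal F(a))$. The resulting *Tate resolution* also yields the Beilinson monad [EFS, Theorem 6.1] and makes the equivalence of [BGG] explicit.

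The strongest extensions to toric varieties that I know are these.

* Eisenbud, Erman and Schreyer [EES] treat products of projective spaces.
* Brown and Erman [BE1, Theorems 1.1 and 1.2] define a Tate resolution $\mathbf T(\mathcal F)$ on every projective toric stack and prove that it has certain exactness properties. They construct it by a derived pushforward, so sheaf cohomology is an input to the construction, whereas in [EFS] it is the output.
* For weighted projective stacks, they obtain $\mathbf T(\mathcal F)$ from a free resolution [BE1, Theorem 3.7], prove the BGG equivalence [BE1, Theorem 6.1], and give an algorithm for cohomology [BE2].

Brown and Erman point out that the construction of [EFS] does not carry over to general toric varieties, and in [BE1, §7] they raise the problem of extending the algorithm and the equivalence. To my knowledge both have remained open for general smooth projective toric varieties. We settle both.

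### 1.2. Notation

Let $X$ be a normal projective toric variety of positive dimension over a field $k$. Index its rays by $[n]=\{1,\dots,n\}$, and identify each cone $\sigma$ with its set of rays. The Cox ring $S=k[x_1,\dots,x_n]$ is graded by $A=\operatorname{Cl}(X)$, a group of rank $r$. Put
$$w_i=\deg x_i,\qquad w_I=\sum_{i\in I}w_i,\qquad x_I=\prod_{i\in I}x_i,\qquad S_\sigma=S[x_i^{-1}:i\notin\sigma].$$
We write $\deg$ for the maps $\mathbb Z^n\to A$ and $\mathbb R^n\to A_{\mathbb R}$, and use the same letter for an element of $A$ and its image in $A_{\mathbb R}$. Fix an ample Cartier class $\chi$ and a linear form $\ell$ on $A_{\mathbb R}$ with all $\ell(w_i)>0$. Let $\mathrm{Nef}\subset A_{\mathbb R}$ be the nef cone.

Quasi-coherent sheaves on the Cox stack $\mathcal X$ are graded $S$-modules, modulo the modules $M$ with $M\otimes S_\sigma=0$ for all $\sigma$. If $X$ is smooth, then $\mathcal X=X$. In general, $\mathcal F=\widetilde M$ satisfies $H^j(\mathcal F(a))=H^j(X,\widetilde{M(a)})$. This group is $H^j(\check CM)_a$, where $\check CM$ is the Čech complex for the cover by maximal cones.

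Let $E=\Lambda(e_1,\dots,e_n)$, where $e_i$ has $A$-degree $-w_i$ and cohomological degree $1$. A *dg module* is an $A$-graded complex $D$ with a graded action of $E$ such that $\partial e_i=-e_i\partial$. Up to conventions, these are the differential modules of [BE1].

The socle $\operatorname{soc}D=\bigcap_i\ker e_i$ is a subcomplex. We call $D$ *free* if its underlying $E$-module is free, and *minimal* if in addition $\partial$ vanishes on the socle. Let $\omega=\Lambda(\xi_1,\dots,\xi_n)$, with degrees opposite to those of $E$ and with $e_i$ acting by contraction. It has the $k$-basis $\xi_I$, $I\subseteq[n]$, and it is free over $E$ on $\xi_{[n]}$. A free $D$ is isomorphic to $\omega\otimes\operatorname{soc}D$ as an $E$-module, so the socle counts generators.

For a complex $N$ of graded $S$-modules, set
$$\mathbf R(N)=\omega\otimes_kN,\qquad \partial(\xi_I\otimes y)=\sum_ie_i\xi_I\otimes x_iy+(-1)^{|I|}\xi_I\otimes dy .$$
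The Tate resolution $\mathbf T(\mathcal F)$ is the minimal dg module homotopy equivalent to $\mathbf R(\check CM)$ (see Lemma 2.1). Thus $(\operatorname{soc}\mathbf T(\mathcal F))^j_a=H^j(\mathcal F(a))$.

Write $a\le b$ if $S_{b-a}\ne0$. A set $\Omega\subset A$ is *order-convex* if $a\le b\le c$ and $a,c\in\Omega$ imply $b\in\Omega$. In that case $D_\Omega=\bigoplus_{a\in\Omega}\omega\otimes(\operatorname{soc}D)_a$ is a subquotient dg module of a free $D$.

### 1.3. New results

Let $\Delta\subset A_{\mathbb R}$ be nonempty, bounded, open and convex. For $I\subseteq[n]$ let $Z_I$ be the zonotope $\sum_{i\in I}[0,1]\,w_i$. For a finitely generated graded $S$-module $M$, define
$$P_\Delta(M)=\bigoplus_{(b+Z_I)\cap\Delta\neq\emptyset}\xi_I\otimes M_b ,$$
where the sum is over pairs $b\in A$, $I\subseteq[n]$. This is a finite-dimensional quotient dg module of $\mathbf R(M)$. It involves only the multiplication maps among the spaces $M_b$ with $b$ in the finite set
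$$W_\Delta=\{b\in A:(b+Z_{[n]})\cap\Delta\ne\emptyset\}.$$
Let $G$ be the minimal free resolution of $P_\Delta(M)$. Define the monomial ideal
$$J(\Delta)=\big(x^{\lfloor z\rfloor}:\ z\in\mathbb R^n_{>0},\ \deg z\in\Delta\big).$$

**Theorem A.** *For every $M$ and $\Delta$, and all $a\in A$ and $j\in\mathbb Z$,*
$$(\operatorname{soc}G)^j_a\cong\operatorname{Ext}^j_S\big(J(\Delta-a),M\big)_a .$$

**Theorem B (main theorem).** *Let $\mathcal F=\widetilde M$, and assume*

$(\ast)$ *$M_b\to H^0(\mathcal F(b))$ is bijective and $H^{>0}(\mathcal F(b))=0$ for all $b\in W_\Delta$.*

*Then there is a morphism $\varphi:\mathbf T(\mathcal F)\to G$ that is bijective on socles in every degree $a$ for which $\widetilde{J(\Delta-a)}=\mathcal O_{\mathcal X}$. These degrees include all $a\in\Delta-\mathrm{Nef}$. Consequently*
$$(\operatorname{soc}G)^j_a\cong H^j(\mathcal F(a))\qquad\text{for all }j\text{ and all }a\in\Delta-\mathrm{Nef},$$
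*and $\mathbf T(\mathcal F)_\Omega\cong G_\Omega$ as dg modules for every order-convex $\Omega\subset\Delta-\mathrm{Nef}$. Moreover:*

1. *For any $\Delta_0$, condition $(\ast)$ holds for $\Delta=\Delta_0+t\chi$ and all integers $t\gg0$.*
2. *If $X$ is simplicial, $(\ast)$ holds whenever $\Delta-c\subset\mathrm{Nef}$ for each summand $S(-c)$ in the minimal free resolution of $M$.*
3. *The range is optimal: if $\widetilde{J(\Delta-a)}\ne\mathcal O_{\mathcal X}$, then $\varphi$ fails to be bijective on socles in degree $a$ for some $M$ satisfying $(\ast)$.*

Every finite subset of $A$ lies in a finite order-convex set $\Omega$. Take $\Delta_0\supset\Omega$ and $t\gg0$. Then one free resolution computes $\mathbf T(\mathcal F)_\Omega$, and hence all cohomology in the degrees $\Omega$.

If $X$ is simplicial, then $\chi$ is interior to $\mathrm{Nef}$ and any $\Delta_0$ will do. The number of graded pieces of $M$ that are used is then independent of $\mathcal F$ and $\Omega$. The construction of $G$ does not mention the fan; the position of $\Delta$ selects it.

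Call $\delta\in A_{\mathbb R}$ *generic* if it lies on no $A$-translate of a proper subspace spanned by some of the $w_i$. Generic points are dense.

**Theorem C.** *Let $X$ be simplicial and $\delta$ generic. There is an explicit additive functor $\mathbf U_\delta$ from free dg modules to complexes of sheaves such that $\mathbf U_\delta\mathbf T(\mathcal F)\cong\mathcal F$ for every $\mathcal F\in D(\operatorname{Qcoh}\mathcal X)$. The terms are the finite sums*
$$\big(\mathbf U_\delta\mathbf T(\mathcal F)\big)^e=\bigoplus_{\delta\in b+Z_I}H^{e+|I|-r}(\mathcal F(b))\otimes\mathcal O(-b-w_I).$$

Following [BE1], call $I\subseteq[n]$ *irrelevant* if it is contained in no cone. Call a free dg module $D$ *good* if $D/(e_i:i\notin I)D$ is acyclic for every irrelevant $I$. Call it *locally finite* if $\bigoplus_jD^j_a$ is finite-dimensional for each $a$. Brown and Erman proved that Tate resolutions are good. The next theorem gives the converse.

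**Theorem D.**

1. *$\mathbf T$ is an equivalence from $D(\operatorname{Qcoh}\mathcal X)$ to the homotopy category of good dg modules.*
2. *It restricts to an equivalence from $D^b(\operatorname{coh}\mathcal X)$ to the homotopy category of locally finite good dg modules if and only if $X$ is simplicial.*
3. *Let $\mathcal F=\widetilde M$ with $M$ finitely generated. Suppose that $D$ is minimal and good, that $\dim(\operatorname{soc}D)^j_a=h^j(\mathcal F(a))$ for all $a,j$, and that $\mathbf R(M)$ embeds in $D$. Then $D\cong\mathbf T(\mathcal F)$.*

### 1.4. Sources of the methods

Lemma 2.1 is standard Koszul duality; compare [Fl, Po] and [BE1, §2]. Computing toric cohomology as Ext from a monomial ideal goes back to [EMS]. The ideal $J(\Delta)$ resembles Howald's description of multiplier ideals [Ho].

Our convexity arguments belong to the theory of cellular resolutions [BS, BPS], in the form used in [HHL, CH]. Yang [Y], who credits the idea of shifting to Anderson, showed that a generic shift gives a short linear resolution of the diagonal. The proof of Theorem C uses the same geometry. Finite monads of line bundles are also known from [HHL, B+]. What Theorem C adds is that such a monad can be read off the Tate resolution term by term.

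The main new ingredients are the module $P_\Delta$ and Proposition 3.3.

## 2. Free dg modules

Let $K(E)$ be the homotopy category of free dg modules, and let $D(S)$ be the derived category of all graded $S$-modules. For a dg module $D$, let $\mathbf L(D)=S\otimes_kD$ with differential $1\otimes\partial-\sum x_i\otimes e_i$. The functor $\mathbf L$ preserves homotopies and is left adjoint to $\mathbf R$ [BE1, §2].

**Lemma 2.1.**

*(a) Every free dg module is the direct sum of a minimal one and a contractible one. A morphism of free dg modules is a homotopy equivalence if and only if it is a quasi-isomorphism on socles. If both modules are minimal, such a morphism is an isomorphism.*

*(b) $\mathbf R$ induces an equivalence $D(S)\to K(E)$.*

*Proof.* (a) The algebra $E$ is local, finite-dimensional and self-injective. So free, projective and injective graded modules coincide, and a map of free modules that is injective on socles is split injective. If it is bijective on socles, it is an isomorphism.

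Choose a homogeneous basis $y_\alpha$ of a complement to the cycles in $\operatorname{soc}D$, and write $y_\alpha=e_1\cdots e_ng_\alpha$. The elements $y_\alpha,\partial y_\alpha$ are linearly independent. Hence $g_\alpha,\partial g_\alpha$ form a basis of a free contractible dg submodule $D'$.

Let $h$ be a contraction of $D'$ and $\rho:D\to D'$ an $E$-linear retraction. Then $\partial h\rho+h\rho\partial$ is a retraction of dg modules. Its kernel is minimal, because $\operatorname{soc}D'$ contains all boundaries of $\operatorname{soc}D$. The remaining assertions follow from this decomposition and the fact that homotopies restrict to socles.

(b) For free $D$, filter $\mathbf L(D)=S\otimes\omega\otimes\operatorname{soc}D$ by polynomial degree plus exterior degree. This is an increasing exhaustive filtration by subcomplexes, starting with $\operatorname{soc}D$. Each later quotient is the tensor product of $\operatorname{soc}D$ with a strand of positive degree of the Koszul complex, so it is acyclic. Thus $\operatorname{soc}D\to\mathbf L(D)$ is a quasi-isomorphism.

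This map is the restriction to socles of the unit $D\to\mathbf{RL}(D)$. By (a), the unit is a homotopy equivalence. Taking $D=\mathbf R(N)$ shows that the counit $\mathbf{LR}(N)\to N$ is a quasi-isomorphism. Finally, $\mathbf R$ takes quasi-isomorphisms to homotopy equivalences by (a). ∎

A *minimal free resolution* of a finite-dimensional dg module $P$ is a quasi-isomorphism $G\to P$ such that $G$ is minimal and $\bigoplus_{\ell(a)\ge t}(\operatorname{soc}G)_a$ is finite-dimensional for every $t$. Ordering the generators by decreasing $\ell$ shows that $G$ is semifree. So $G$ is unique up to homotopy equivalence, and hence up to isomorphism by Lemma 2.1.

One computes $G$ by killing cycles in decreasing order of $\ell$. Any given degree is reached after finitely many steps of linear algebra; see [BBG+, §2].

We will describe $G$ using the right adjoint of $\mathbf R$. Let
$$\mathbf Q(P)=\operatorname{Hom}_E(\mathbf R(S),P)$$
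be the graded Hom complex, with $S$ acting through $\mathbf R(S)$. Since $\mathbf R(N)=\mathbf R(S)\otimes_SN$, the functor $\mathbf Q$ is right adjoint to $\mathbf R$.

An element $f\in\mathbf Q(P)_a$ is freely determined by its values
$$f_u=f(\xi_{[n]}\otimes x^u)\in P_{a+w_{[n]}+\deg u},\qquad u\in\mathbb N^n.$$
Write $\mathbf 1_i$ for the $i$th unit vector and $\mathbf 1_I=\sum_{i\in I}\mathbf 1_i$. The differential is
$$(df)_u=\partial f_u-\sum_ie_if_{u+\mathbf 1_i}.\tag{1}$$

**Lemma 2.2.** *If $P$ is finite-dimensional, its minimal free resolution $G$ is the minimal summand of $\mathbf{RQ}(P)$. In particular, $\operatorname{soc}G\cong H(\mathbf Q(P))$.*

*Proof.* The description by the values $f_u$ shows that $\bigoplus_{\ell(a)\ge t}\mathbf Q(P)_a$ is finite-dimensional. It remains to show that the evaluation map $\mathbf{RQ}(P)\to P$ is a quasi-isomorphism.

Both $\mathbf R$ and $\mathbf Q$ are exact, and $P$ has a finite filtration with one-dimensional quotients. So we may assume $P=k$. Then $\mathbf Q(k)$ is a shift of the graded dual of $S$, and $\mathbf{RQ}(k)$ is its Koszul complex. This is a tensor product of $n$ two-term complexes, each given by a surjection with one-dimensional kernel. Its cohomology is spanned by $\xi_{[n]}\otimes f$, where $f_0=1$ and $f_u=0$ for $u\ne0$. This element evaluates to $\pm1$. ∎

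We next extend $P_\Delta$ to all free dg modules. An $E$-linear map of $A$-degree zero between free modules, of any cohomological degree, has the form
$$\xi_I\otimes y\longmapsto\sum_{J\subseteq I}\pm\,\xi_{I\setminus J}\otimes y_J,\qquad \deg y_J=\deg y+w_J.\tag{2}$$
To see this, write out the image of $\xi_{[n]}\otimes y$ and apply the $e_i$ with $i\notin I$.

Now $w_J+Z_{I\setminus J}\subseteq Z_I$ and $Z_{I\setminus i}\subseteq Z_I$. So the span of the elements $\xi_I\otimes y$ with $(\deg y+Z_I)\cap\Delta=\emptyset$ is preserved by $E$ and by all maps (2). These maps include differentials, morphisms, homotopies and changes of basis.

The quotient of $D$ by this span is therefore a dg module $P_\Delta(D)$, and $P_\Delta$ is an additive functor that preserves homotopies. This holds for any subset $\Delta\subset A_{\mathbb R}$. We abbreviate $P_\Delta(\mathbf R(N))$ to $P_\Delta(N)$. Formula (2) also shows that $D\mapsto D_\Omega$ is a functor when $\Omega$ is order-convex.

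## 3. Proof of Theorem A

Decompose $\mathbb R^n$ into the relatively open *cubes*
$$\square(p,I)=p+\sum_{i\in I}(0,1)\mathbf 1_i,\qquad p\in\mathbb Z^n,\quad I\subseteq[n].$$
The floor function has the constant value $\lfloor\square\rfloor=p$ on $\square=\square(p,I)$. For $i\in I$, write $e_i\xi_I=\varepsilon(i,I)\,\xi_{I\setminus i}$. With the standard orientations, the boundary of $\square(p,I)$ is
$$\sum_{i\in I}\varepsilon(i,I)\big(\square(p+\mathbf 1_i,I\setminus i)-\square(p,I\setminus i)\big).\tag{3}$$
Let $[\square:\square']$ denote the corresponding incidence numbers.

**Lemma 3.1.** *Let $O\subset\mathbb R^n$ be nonempty, bounded, open and convex. The cubes meeting $O$ span a subcomplex of the finitely supported cubical cochain complex of $\mathbb R^n$. Its cohomology is concentrated in degree $n$, where the sum of the coefficients identifies it with $k$.*

*Proof.* Filter $O$ and $\mathbb R^n$ by the skeleta, and compare the two spectral sequences for compactly supported cohomology using extension by zero.

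If $\square\cap O$ is nonempty, it is an open convex subset of $\square$, so $H_c^*(\square\cap O)\to H_c^*(\square)$ is an isomorphism. Hence the first page for $O$ is exactly the stated subcomplex of the first page for $\mathbb R^n$. Both pages lie in a single row, so the subcomplex computes $H^*_c(O)$.

Since $O$ is open and convex, $H_c^*(O)\to H^*_c(\mathbb R^n)$ is an isomorphism. The latter group is $k$ in degree $n$, via the sum of the coefficients. ∎

Let $C(\Delta)$ be the free $S$-module with one basis element $\langle\square\rangle$ for each cube meeting $\mathbb R^n_{>0}\cap\deg^{-1}(\Delta)$. This open set is bounded, so $C(\Delta)$ has finite rank. Give $\langle\square\rangle$ the $\mathbb Z^n$-degree $\lfloor\square\rfloor$ and the cohomological degree $\dim\square-n$. Set
$$d\langle\square'\rangle=\sum_{\square}[\square:\square']\,x^{\lfloor\square'\rfloor-\lfloor\square\rfloor}\langle\square\rangle .$$
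Define $\epsilon:C(\Delta)^0\to S$ by $\epsilon\langle\square\rangle=x^{\lfloor\square\rfloor}$.

**Lemma 3.2.** *The map $\epsilon$ makes $C(\Delta)$ a free resolution of $J(\Delta)$.*

*Proof.* Fix $v\in\mathbb N^n$. A cube in the open orthant satisfies $\lfloor\square\rfloor\le v$ exactly when it lies in the box $\prod_i(0,v_i+1)$. So the strand of degree $v$ is the cochain complex spanned by the cubes meeting
$$O_v=\deg^{-1}(\Delta)\cap\prod_i(0,v_i+1).$$
On this strand $\epsilon$ is the sum of the coefficients. The set $O_v$ is bounded, open and convex, and it is nonempty exactly when $x^v\in J(\Delta)$. Apply Lemma 3.1. ∎

**Proposition 3.3.** *For every complex $N$ of graded $S$-modules and every $a\in A$, there is an isomorphism of complexes, natural in $N$,*
$$\mathbf Q(P_\Delta N)_a\cong\operatorname{Hom}_S\big(C(\Delta-a),N\big)_a .$$
*Let $\eta_N:N\to\mathbf Q(P_\Delta N)$ be the $S$-linear map adjoint to the projection $\mathbf R(N)\to P_\Delta(N)$. In degree $a$, it corresponds to $\operatorname{Hom}(\epsilon,N)$, up to sign.*

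*Proof.* The rule
$$(u,I)\longmapsto\square(p,I),\qquad p=u+\mathbf 1_{[n]\setminus I},$$
is a bijection from $\mathbb N^n\times2^{[n]}$ to the set of cubes in $\mathbb R^n_{>0}$.

Given $f\in\mathbf Q(P_\Delta N)_a$, let $f\langle\square\rangle$ be the coefficient of $\xi_I$ in $f_u$. It lies in $N_b$, where
$$b=a+w_{[n]}+\deg u-w_I=a+\deg p.$$
This coefficient is present in $P_\Delta(N)$ exactly when $\deg p+Z_I$ meets $\Delta-a$. The set $\deg p+Z_I$ is the image of the closure of $\square$. As $\Delta$ is open, the condition says that $\square$ meets $\deg^{-1}(\Delta-a)$.

Thus $f$ is the same thing as an $S$-linear map $C(\Delta-a)\to N$ of degree $a$. If $f$ has cohomological degree $j$, then $f\langle\square\rangle$ has cohomological degree $j+|I|-n$, as required.

Take the coefficient of $\xi_I$ in (1). This gives
$$
\begin{aligned}
(df)\langle\square(p,I)\rangle={}&\sum_{i\notin I}\varepsilon(i,I\cup i)\Big(x_i\,f\langle\square(p-\mathbf 1_i,I\cup i)\rangle-f\langle\square(p,I\cup i)\rangle\Big)\\
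&+(-1)^{|I|}\,d_N f\langle\square(p,I)\rangle .
\end{aligned}
$$
By (3), the first line is $f(d\langle\square(p,I)\rangle)$. So $\mathbf Q(P_\Delta N)_a$ is the total complex of the double complex $\operatorname{Hom}_S(C(\Delta-a),N)_a$, up to the usual choice of signs.

Finally, for $y\in N_a$, the element $\eta_N(y)_u$ is the class of $\pm\,\xi_{[n]}\otimes x^uy$, with sign independent of $u$. So $\eta_N(y)$ sends each $n$-dimensional cube $\square$ to $\pm x^{\lfloor\square\rfloor}y$ and all other cubes to zero. ∎

Combining Lemma 2.2, Proposition 3.3 and Lemma 3.2 gives
$$(\operatorname{soc}G)^j_a\cong H^j(\mathbf QP_\Delta M)_a\cong\operatorname{Ext}^j_S(J(\Delta-a),M)_a .$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

**The morphism.** Consider the maps of complexes of $S$-modules
$$\check CM\xrightarrow{\ \eta\ }\mathbf QP_\Delta(\check CM)\xleftarrow{\ \iota\ }\mathbf QP_\Delta(M).$$
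Condition $(\ast)$ says that $M_b\to(\check CM)_b$ is a quasi-isomorphism for $b\in W_\Delta$. By Proposition 3.3, the degree $a$ part of $\iota$ has a finite filtration whose quotients are shifts of these maps, with $b=a+\deg\lfloor\square\rfloor\in W_\Delta$. Hence $\iota$ is a quasi-isomorphism.

Put $\psi=\iota^{-1}\eta$ in $D(S)$. By Lemmas 2.1 and 2.2, $\mathbf R(\psi)$ is represented by a morphism $\varphi:\mathbf T(\mathcal F)\to G$. Its restriction to socles is $H(\psi)$.

**The range.** Suppose that $J(\Delta-a)S_\sigma=S_\sigma$ for all $\sigma$. Let $K$ be the cone of $\epsilon:C(\Delta-a)\to S$. By Lemma 3.2, each $K\otimes S_\sigma$ is a bounded acyclic complex of free modules, so it is contractible.

Each term of $\check CM$ is a sum of modules over the rings $S_\sigma$. Hence $\operatorname{Hom}_S(K,\check CM)$ is acyclic. By Proposition 3.3, $\eta$ is a quasi-isomorphism in degree $a$. So $\varphi$ is bijective on socles in degree $a$.

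Now let $a\in\Delta-\mathrm{Nef}$, so that $\Delta-a$ contains a nef class $\nu$. For each cone $\sigma$, nefness gives $z\in\mathbb R^n_{\ge0}$ with $\deg z=\nu$ and $z_i=0$ for $i\in\sigma$. For small $s>0$, the point $z'=z+s\mathbf 1_{[n]}$ is positive and has degree in $\Delta-a$. The monomial $x^{\lfloor z'\rfloor}\in J(\Delta-a)$ involves no variable of $\sigma$, so it is a unit in $S_\sigma$. Thus the previous paragraphs apply to $a$.

If $\Omega\subset\Delta-\mathrm{Nef}$ is order-convex, then $\varphi_\Omega$ is a morphism of minimal dg modules that is bijective on socles. It is an isomorphism by Lemma 2.1.

**Parts (1) and (2).** We always have $S_b=H^0(X,\mathcal O(b))$. Using the finite minimal free resolution of $M$, condition $(\ast)$ therefore follows from
$$H^{>0}(X,\mathcal O(b-c))=0\quad\text{for all }b\in W_\Delta\text{ and all summands }S(-c).\tag{4}$$
Since $W_{\Delta_0+t\chi}=W_{\Delta_0}+t\chi$, Serre vanishing gives (4) for $t\gg0$. This proves (1). Condition (4) can be tested by the combinatorial formula for the cohomology of divisors [CLS, §9.1], so a suitable $t$ can be found effectively.

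For (2) we use Demazure vanishing for $\mathbb Q$-divisors [CLS, Theorem 9.3.5]: a nef torus-invariant $\mathbb Q$-Cartier $\mathbb Q$-divisor $D'$ satisfies $H^{>0}(X,\mathcal O(\lfloor D'\rfloor))=0$. This holds over any field.

Let $b\in W_\Delta$. As $\Delta$ is open, $b+\sum\theta_iw_i\in\Delta$ for some rational $\theta_i\in(0,1)$. Let $D$ be an invariant divisor of class $b-c$, and let $D_i$ be the invariant prime divisors. Then $D+\sum\theta_iD_i$ is nef and has round-down $D$. This proves (4).

**Part (3).** For a maximal cone $\sigma$, put
$$N_\sigma=S_\sigma/(x_i:i\in\sigma)=k[x_i^{\pm1}:i\notin\sigma].$$
Since $\sigma$ is full-dimensional, the $w_i$ with $i\notin\sigma$ are linearly independent. So each graded piece of $N_\sigma$ has dimension at most one. Also $\check CN_\sigma=N_\sigma$, because $N_\sigma\otimes S_\tau=0$ for every cone $\tau\neq\sigma$.

If $\widetilde{J(\Delta-a)}\ne\mathcal O_{\mathcal X}$, then $J(\Delta-a)\subset(x_i:i\in\sigma)$ for some maximal $\sigma$. Let $N=N_\sigma(-a)$, and let $M\subset N$ be generated by the $N_b$ with $b\in W_\Delta\cup\{a\}$. Then $\check CM=N$ and $(\ast)$ holds.

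By Proposition 3.3, $H^0(\eta)_a$ is the restriction map $N_a\to\operatorname{Hom}_S(J(\Delta-a),N)_a$. This map is zero, since $J(\Delta-a)N=0$, whereas $N_a\ne0$. ∎

**Example 4.1 (projective space).** Let $X=\mathbb P^{n-1}$ and $\Delta=(d-1,d)$. Then $P_\Delta(M)$ is the sum of the $\xi_I\otimes M_b$ with $b<d\le b+|I|$. There is an exact sequence
$$0\to\mathbf R(M_{\ge d})\to\mathbf R(M)/\mathbf R(M)_{<d}\to P_\Delta(M)\to0 .$$
The middle term has cohomology $\operatorname{Tor}^S(M,k)_{\ge d}$, which vanishes for $d\gg0$. So $P_\Delta(M)\simeq\mathbf R(M_{\ge d})[1]$, which is the module resolved in [EFS], up to shift. Theorem B identifies its syzygies with the groups $H^j(\mathcal F(a))$ for all $a<d$, as in [EFS, Theorem 4.1].

**Example 4.2 (Hirzebruch surfaces).** Let $w_1=w_2=(1,0)$, $w_3=(-h,1)$ and $w_4=(0,1)$, with $h\ge0$. The nef cone is the positive quadrant. Choose $d\in\mathbb Z^2$ that is componentwise at least every Betti degree of $M$. Let $\Delta$ be a sufficiently small ball about $d+(s,s)$, with $s>0$ small. Then
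$$W_\Delta=\{d,\ d-(1,0)\}\cup\{d-(i,1):-h\le i\le1\}.$$
These $h+4$ graded pieces of $M$ yield $H^j(\mathcal F(a))$ for every $j$ and every $a$ that is componentwise at most $d$. For $M=S$ and $d=0$, the module to be resolved is a shift of $E/(e_1e_2,\,e_3e_4)$.

## 5. Proof of Theorem C

Write $P_\delta$ for $P_{\{\delta\}}$. Define $\mathbf U_\delta(D)$ to be the sheafification of $\mathbf L(P_\delta D)[-r]$. Its terms are
$$\mathbf U_\delta(D)^e=\bigoplus_{\delta\in b+Z_I}(\operatorname{soc}D)^{e+|I|-r}_b\otimes\mathcal O(-b-w_I).\tag{5}$$
This functor preserves homotopy equivalences. So it suffices to show that $\mathbf U_\delta\mathbf R(\check CN')\cong\widetilde{N'}$ for every complex $N'$ of graded $S$-modules.

By genericity, the affine space $V=\deg^{-1}(\delta)$ is transverse to every cube, and it meets $\square(p,I)$ exactly when $\delta\in\deg p+Z_I$. The nonempty sets $\square\cap V$ form a polyhedral decomposition of $V$, with $\dim(\square\cap V)=\dim\square-r$.

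Fix an orientation of $A_{\mathbb R}$. Orient $\square\cap V$ so that its orientation, followed by that of $A_{\mathbb R}$, gives the orientation of $\square$. The incidence numbers in $V$ are then those of (3). A vertex $\square(p,I)\cap V$, where $|I|=r$, carries the sign $o(I)=\operatorname{sign}\det(w_i)_{i\in I}$.

For any complex $N$, define $\alpha_N:\mathbf L(P_\delta N)[-r]\to N$ by
$$\alpha_N(g\otimes\xi_I\otimes y)=\begin{cases}o(I)\,g\,x_I\,y&\text{if }|I|=r,\\0&\text{if }|I|>r.\end{cases}$$

We check that this is a chain map. In the differential of $\mathbf L(P_\delta N)$, multiplying $y$ by $x_i$ corresponds to the first facet in (3). Multiplying $g$ by $x_i$ corresponds to the second.

For $|I|=r+1$, exactly two of these terms survive. They correspond to the endpoints of the segment $\square(p,I)\cap V$, for any $p$ with $\deg p=\deg y$. Their images are $g\,x_Iy$ and $-g\,x_Iy$, which cancel. For $|I|=r$, only the differential of $N$ survives, and its sign $(-1)^r$ cancels the sign of the shift.

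We claim that $\alpha_{\check CN'}\otimes S_\sigma$ is a quasi-isomorphism for all $N'$ and $\sigma$. Its source and target are triangulated functors of $N'\in D(S)$ that commute with direct sums. So we may assume $N'=S(a)$. Filtering the Čech complex reduces the claim to the same assertion for $\alpha_N$ with $N=S_\tau(a)$, where $\tau$ is a cone. After translating $\delta$, we may take $a=0$.

The map $\alpha_{S_\tau}\otimes S_\sigma$ is $\mathbb Z^n$-graded. In degree $v$, its source has the basis
$$x^{v-p-\mathbf 1_I}\otimes\xi_I\otimes x^p,$$
where $\square(p,I)$ meets $V$, $p_i\ge0$ for $i\in\tau$, and $(p+\mathbf 1_I)_i\le v_i$ for $i\in\sigma$. Up to a global sign, this strand is the cellular chain complex of the convex polyhedron
$$\Pi_v=\{z\in V:\ z_i\ge0\ \ (i\in\tau),\quad z_i\le v_i\ \ (i\in\sigma)\},$$
and $\alpha$ is its augmentation. The target $(S_{\sigma\cap\tau})_v$ is $k$ if $v_i\ge0$ for all $i\in\sigma\cap\tau$, and is zero otherwise.

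It remains to show that $\Pi_v\ne\emptyset$ exactly when $v_i\ge0$ for all $i\in\sigma\cap\tau$. Necessity is clear.

For sufficiency, let $\rho_i$ be the primitive ray generators. The kernel of $\deg$ consists of the vectors $(\mu(\rho_i))_i$, where $\mu$ is a linear form. Since $\sigma\cap\tau$ is simplicial, some $z\in V$ has $z_i=0$ for all $i\in\sigma\cap\tau$.

By the separation lemma for cones in a fan, there is a form $\mu$ that vanishes on $\sigma\cap\tau$, is positive on the other rays of $\tau$, and is negative on the other rays of $\sigma$. Adding a large multiple of $(\mu(\rho_i))_i$ to $z$ gives a point of $\Pi_v$. ∎

## 6. Proof of Theorem D

Call a complex $N$ *local* if $N\to\check CN$ is a quasi-isomorphism. The Čech complex computes the derived right adjoint of sheafification. As for any quasi-compact open immersion, this adjoint is fully faithful. It identifies $D(\operatorname{Qcoh}\mathcal X)$ with the local objects of $D(S)$.

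**Part (1).** By Lemma 2.1(b), it suffices to show that $\mathbf R(N)$ is good if and only if $N$ is local. Let $\operatorname{Kos}(I)$ be the Koszul complex on the $x_i$ with $i\in I$. Up to shift and twist,
$$\mathbf R(N)/(e_i:i\notin I)\mathbf R(N)\cong\operatorname{Kos}(I)\otimes_SN .$$
If $I$ is irrelevant, every $S_\tau$ inverts some $x_i$ with $i\in I$. Hence $\operatorname{Kos}(I)\otimes\check CN$ is acyclic. So if $N$ is local, then $\mathbf R(N)$ is good.

Conversely, suppose $\mathbf R(N)$ is good, and let $N'$ be the cone of $N\to\check CN$. Then $\operatorname{Kos}(I)\otimes N'$ is acyclic for every irrelevant $I$, and $N'\otimes S_\sigma$ is acyclic for every $\sigma$.

Suppose that $N'$ is not acyclic. Choose $I$ maximal such that $H=H(\operatorname{Kos}(I)\otimes N')$ is nonzero; the empty set has this property. Then $I$ is not irrelevant, so $I\subseteq\sigma$ for some $\sigma$. By maximality, every $x_i$ with $i\notin I$ acts bijectively on $H$. Hence $H=H\otimes S_\sigma=0$, a contradiction.

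**Part (2).** The category $D^b(\operatorname{coh}\mathcal X)$ is the full subcategory of $D(\operatorname{Qcoh}\mathcal X)$ of complexes with bounded coherent cohomology. Their Tate resolutions are locally finite because $X$ is projective.

Let $X$ be simplicial, and let $D$ be good and locally finite. By (1), $D\simeq\mathbf T(\mathcal F)$ for some $\mathcal F\in D(\operatorname{Qcoh}\mathcal X)$. By Theorem C, $\mathcal F\cong\mathbf U_\delta(D)$. By (5), this is a bounded complex of vector bundles of finite rank. So $\mathcal F\in D^b(\operatorname{coh}\mathcal X)$.

If $X$ is not simplicial, choose a nonsimplicial maximal cone $\sigma$. The subgroup $A_\sigma$ generated by the $w_i$ with $i\notin\sigma$ has rank $n-|\sigma|<r$. So $A/A_\sigma$ is infinite. With $N_\sigma$ as in §4, put
$$N=\bigoplus_cN_\sigma(c),$$
where $c$ runs through representatives of $A/A_\sigma$. Then $N$ is local and is one-dimensional in every degree. Hence $\mathbf R(N)$ is good and locally finite.

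However, $\widetilde N$ is an infinite direct sum of nonzero sheaves, so it is not coherent. By (1), $\mathbf R(N)$ is not in the essential image of $D^b(\operatorname{coh}\mathcal X)$.

**Part (3).** By (1), $D\simeq\mathbf R(N)$ with $N$ local. The embedding $\mathbf R(M)\to D$ corresponds to a morphism $g:M\to N$ in $D(S)$ that is injective on cohomology.

Fix $a\in A$. By Serre vanishing as in §4, and by the hypothesis on dimensions, $H(g)$ is bijective in degree $a+t\chi$ for $t\gg0$. So the cone $N'$ of $g$ satisfies $H(N')_{a+t\chi}=0$ for $t\gg0$.

Since $\chi$ is ample, each maximal cone $\sigma$ has a monomial of degree $\chi$ whose support is exactly $[n]\setminus\sigma$. Every homogeneous element of $H(N')$ is killed by a power of this monomial. Hence $H(N')\otimes S_\sigma=0$ for all $\sigma$, and $\check CN'$ is acyclic.

It follows that $\check CM\cong\check CN\cong N$ in $D(S)$. So $D$ and $\mathbf T(\mathcal F)$ are homotopy equivalent. Both are minimal, so they are isomorphic. ∎
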